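\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{very general}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

\title[Log canonicity and $F$-purity for very general equations]
{A weight inequality and the $F$-purity of\\ very general log canonical pairs}
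\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi proved that a pair defined by equations with algebraically independent coefficients is log canonical if and only if it is of dense sharply $F$-pure type.
We give a short proof that needs no inversion of adjunction, multiplier ideals or linkage.
They are replaced by a dimension count and the computation of one discrepancy on a normalized blow-up.
\end{abstract}

\maketitle

\section*{Introduction}
A pair of dense sharply $F$-pure type is log canonical, by work of Hara--Watanabe \cite{HW} and Takagi \cite{Ta1}.
The converse is a well-known open conjecture.
Shibuta--Takagi \cite{ST} verified it for certain binomial ideals by linear programming, and Hern\'andez \cite{He} for a polynomial with algebraically independent coefficients; see \cite{BL} for later results on ideals of a polynomial ring.
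Takagi extended the theorem of Hern\'andez to ideals on singular varieties, and our purpose is to give a simpler proof of this extension.

\begin{mainthm}[{\cite[Theorem 4.1]{Ta2}}]
Let $K$ be an algebraically closed field of characteristic zero, and let $0 \in X \subseteq \A^n_K$ be a normal $\Q$-Gorenstein closed subvariety with Gorenstein index $r$ and l.c.i.~defect ideal $J_X$.
Fix a nonzero ideal $\ba \subseteq \sO_X$ and a real number $t>0$.
Assume that $\I_X=(h_1, \dots, h_l)$ and $\ba=(h_{l+1}, \dots, h_{\nu})\sO_X$, where $h_1, \dots, h_\nu$ are polynomials without constant term whose nonzero coefficients are algebraically independent over $\Q$.
Then log canonicity at $0$ and dense sharply $F$-pure type at $0$ are equivalent for the pair $(X; tV(\ba)+\frac{1}{r}V(J_X))$.
\end{mainthm}

The coefficients of all the equations are regarded here as a single family, as they are in the proof in \cite{Ta2}.
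The wording of the statement in \textit{loc.~cit.} can also be read as asking for independence only within each equation.
We do not prove that version: it contains the open conjecture for every ideal of $\CC[x_1, \dots, x_n]$ (see Remarks \ref{general link} and \ref{one at a time}).

The proof in \cite{Ta2}, which is the only one we know of, moves the problem to $\A^n_K$ by inversion of adjunction in arbitrary codimension \cite{Ka}, \cite{EM2}.
It then obtains a solution of a linear program from the summation formula for multiplier ideals and Howald's theorem \cite{Ho}.
After a multinomial expansion in characteristic $p$, it returns to $X$ through a linkage formula for $(\I_X^{[q]}:\I_X)$, which rests on Grothendieck duality.

We keep the linear program and the multinomial expansion, which are due to \cite{ST}, \cite{He} and \cite{Ta2}, and replace the other steps by two observations.
First, the hypothesis forces $X$ to be a complete intersection.
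So $J_X$ is trivial, and after a graph embedding $\ba$ is generated by coordinates.
Second, the linear program is solvable as soon as one inequality holds for each weight on the coordinates, and this inequality can be read off from a single divisor over $X$ (see Proposition \ref{weight}).
As a result, the implication from log canonicity to $F$-purity uses only textbook facts.
For the opposite implication, which holds for all pairs, we quote \cite{HW} and \cite{Ta1}, as does \cite{Ta2}.

\section{Preliminaries}
Throughout, $K$ is an algebraically closed field of characteristic zero, varieties are irreducible, and $\I_X$ is the ideal of a closed subvariety $X$ of $\A^n_K=\Spec K[x_1, \dots, x_n]$.
In a pair $(X; tV(\ba))$, the variety $X$ is normal, $\ba \subseteq \sO_X$ is a nonzero ideal and $t>0$ is a real number.
Pairs with one ideal are enough for us, because $J_X$ will turn out to be trivial.

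\subsection{$F$-purity of pairs}
We use the following form of $F$-purity.

\begin{defn}[\cite{Sc}]
A pair $(X; tV(\ba))$ over a finite field of characteristic $p$ is \textit{sharply $F$-pure} at $x \in X$ if there are $e \ge 1$, an element $\delta \in \ba_x^{\lceil t(p^e-1) \rceil}$ and an $\sO_{X,x}$-linear map $\psi: F^e_*\sO_{X,x} \to \sO_{X,x}$ such that $\psi(\delta)$ is a unit.
\end{defn}

\subsection{Log canonical pairs and complete intersections}
Let $X$ be a normal $\Q$-Gorenstein variety over $K$.

\begin{defn}
Let $\pi: X' \to X$ be a proper birational morphism from a normal variety.
The \textit{log discrepancy} of a prime divisor $E \subset X'$ is $a_E(X)=1+\ord_E(K_{X'}-\pi^*K_X)$.
A pair $(X; tV(\ba))$ is \textit{log canonical} at $x$ if $a_E(X) \ge t \ord_E(\ba)$ for all such $\pi$ and $E$ with $x \in \pi(E)$.
\end{defn}

Suppose that $X \subseteq \A^n_K$ has dimension $d$, codimension $c$ and Gorenstein index $r$.
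If $Y \supseteq X$ is a general complete intersection of codimension $c$, then the other components of $Y$ meet $X$ in a Weil divisor $D^Y$.
The \textit{l.c.i.~defect ideal} $J_X$ is the sum of the ideals $\sO_X(-rD^Y)$ (see \cite[Section 2]{Ka}, \cite[Definition 3.1]{Ta2}).

If $\I_X$ is generated near $0$ by $c$ polynomials $f_1, \dots, f_c$, then $J_X$ is trivial near $0$.
Moreover, by the adjunction formula, $\sO_X(K_X)$ is generated near $0$ by the Poincar\'e residue $\omega$, which for any numbering of the coordinates satisfies
\begin{equation}\label{residue}
dx_1 \wedge \dots \wedge dx_d=\pm \Delta \cdot \omega, \qquad
\Delta=\det \left(\partial f_i/\partial x_k\right)_{1 \le i \le c,\ d<k \le n}.
\end{equation}

\section{Passage to positive characteristic}
In this section, we fix the terminology for reduction modulo $p$ and record a density lemma.

Given a pair $(X; tV(\ba))$ over $K$ and a closed point $x \in X$, choose a \textit{model} over a finitely generated $\Z$-subalgebra $B \subseteq K$, that is, data $(X_B, \ba_B, x_B)$ which give $(X, \ba, x)$ after base change to $K$.
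A subscript $\mu$ denotes the fiber over a closed point $\mu \in \Spec B$, whose residue field $\kappa(\mu)$ is finite.
We always take $B$ so large that the model is flat and each $X_\mu$ is a normal variety.

\begin{defn}
The pair $(X; tV(\ba))$ is of \textit{dense sharply $F$-pure type} at $x$ if the closed points $\mu$ for which $(X_\mu; tV(\ba_\mu))$ is sharply $F$-pure at $x_\mu$ are dense in $\Spec B$.
The choice of model does not matter.
\end{defn}

\begin{thm}[{\cite[Theorem 3.3]{HW}, \cite[Proposition 3.8]{Ta1}}]\label{known direction}
If $X$ is $\Q$-Gorenstein and $(X; tV(\ba))$ is of dense sharply $F$-pure type at $x$, then this pair is log canonical at $x$.
\end{thm}

\begin{lem}\label{dense}
Let $\gamma$ be a finite family of elements of $B$ that is algebraically independent over $\Q$.
Let $\Sigma$ be an infinite set of primes, and let $\theta_p \in \Z[\gamma] \setminus p\Z[\gamma]$ for each $p \in \Sigma$.
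Then the closed points $\mu$ such that $p \in \mu$ and $\theta_p \notin \mu$ for some $p \in \Sigma$ are dense in $\Spec B$.
\end{lem}

\begin{proof}
Let $0 \ne b \in B$.
By Chevalley's theorem, the image of $\Spec B[1/b]$ in $\Spec \Z[\gamma]$ contains $D(g)$ for some $g \ne 0$.
Choose $p \in \Sigma$ not dividing $g$.
Some prime of $B[1/b]$ then lies over the prime $p\Z[\gamma]$, so the finitely generated $\F_p$-algebra $(B/pB)[1/(b\theta_p)]$ is nonzero.
Any of its maximal ideals gives a closed point $\mu \in D(b)$ of the required kind.
\end{proof}

\section{A weight inequality for complete intersections}
In this section, we prove the inequality that takes the place of inversion of adjunction.
No assumption is made on the coefficients.
For $w \in \R_{\ge 0}^n$ and a polynomial $g$, let $w(g)$ be the minimum of $\langle w, \alpha \rangle$ over the monomials $x^\alpha$ occurring in $g$, with $w(0)=\infty$.

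\begin{prop}\label{weight}
Let $0 \in X \subseteq \A^n_K$ be a normal variety of dimension $d \ge 1$ whose ideal is generated near $0$ by $c=n-d$ polynomials $f_1, \dots, f_c$.
Let $g_1, \dots, g_s$ be polynomials generating a nonzero ideal $\ba \subseteq \sO_X$.
If $(X; tV(\ba))$ is log canonical at $0$, then
$$\sum_{i=1}^c w(f_i)+t \min_j w(g_j) \le w_1+\dots+w_n \qquad \textup{for all } w \in \R_{\ge 0}^n.$$
\end{prop}

\begin{proof}
By continuity and homogeneity, we may assume that the $w_k$ are positive integers.
Put $N=w_1 \cdots w_n$ and $z_k=x_k^{N/w_k}$.
Let $\pi: X' \to X$ be the normalization of the blow-up of $(z_1, \dots, z_n)\sO_X$.
The fiber $\pi^{-1}(0)$ is the support of a nonzero effective Cartier divisor; let $E$ be any of its components.

Renumber the coordinates so that $\ord_E z_1$ is the least of the $\ord_E z_k$, and write this positive integer as $mN$ with $m \in \Q_{>0}$.
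The functions $u_k=z_k/z_1$ are regular at the generic point of $E$.
Since the blow-up is closed in $X \times \mathbb{P}^{n-1}$ and normalization is finite, the morphism $[1:u_2:\dots:u_n]: E \to \mathbb{P}^{n-1}$ is finite.
As $\dim E=d-1$, we may renumber again so that $u_2, \dots, u_d$ restrict to a transcendence basis of $K(E)$ over $K$.
In particular, they do not vanish along $E$.
Hence
\begin{equation}\label{orders}
\ord_E x_k \ge mw_k \ \textup{ for all $k$, with equality for } k \le d.
\end{equation}
It follows that $\ord_E g \ge m\, w(g)$ for every polynomial $g$.

Now consider the rational form
$$\frac{dz_1}{z_1} \wedge \frac{du_2}{u_2} \wedge \dots \wedge \frac{du_d}{u_d}
=\frac{N^d}{w_1 \cdots w_d} \cdot \frac{dx_1 \wedge \dots \wedge dx_d}{x_1 \cdots x_d}.$$
It has at most a simple pole along $E$, with residue $mN \cdot (\frac{du_2}{u_2} \wedge \dots \wedge \frac{du_d}{u_d})|_E$.
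This residue is nonzero, because the characteristic is zero and $u_2, \dots, u_d$ give a transcendence basis of $K(E)$.
So the form has order exactly $-1$ along $E$, and \eqref{orders} yields
$$1+\ord_E(dx_1 \wedge \dots \wedge dx_d)=m(w_1+\dots+w_d).$$
On the other hand, $w(\partial f_i/\partial x_k) \ge w(f_i)-w_k$, so the determinant in \eqref{residue} satisfies
$$\ord_E \Delta \ge m\, w(\Delta) \ge m\Big(\sum_{i=1}^c w(f_i)-w_{d+1}-\dots-w_n\Big).$$
Subtracting and using \eqref{residue}, we obtain
$$a_E(X)=1+\ord_E \omega \le m\Big(w_1+\dots+w_n-\sum_{i=1}^c w(f_i)\Big).$$
Log canonicity gives $a_E(X) \ge t \ord_E(\ba) \ge tm \min_j w(g_j)$, and it remains to divide by $m$.
\end{proof}

\begin{rem}
The inequality itself is known: it is a consequence of inversion of adjunction for local complete intersections \cite{EM1}.
For hypersurfaces, testing the Poincar\'e residue against a weighting is Reid's method \cite[Section 4]{Re}; see also \cite{Am} for the non-degenerate case.
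The point of the proof above is to choose $x_1, \dots, x_d$ after $E$.
This makes it unnecessary to know anything about the initial forms of the $f_i$, which need not be a regular sequence.
\end{rem}

\section{Log canonicity and $F$-purity for very general equations}
We now combine Proposition \ref{weight} with the multinomial theorem.

\begin{thm}\label{very general}
Let $0 \in X \subseteq \A^n_K$ be a normal $\Q$-Gorenstein closed subvariety with Gorenstein index $r$ and l.c.i.~defect ideal $J_X$.
Fix a nonzero ideal $\ba \subseteq \sO_X$ and a real number $t>0$.
Assume that $\I_X=(h_1, \dots, h_l)$ and $\ba=(h_{l+1}, \dots, h_{\nu})\sO_X$, where $h_1, \dots, h_\nu$ are polynomials without constant term whose nonzero coefficients are algebraically independent over $\Q$.
Then log canonicity at $0$ and dense sharply $F$-pure type at $0$ are equivalent for the pair $(X; tV(\ba)+\frac{1}{r}V(J_X))$.
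\end{thm}

\begin{proof}
Replace $\A^n_K$ by the smallest coordinate subspace containing $X$, and discard those $h_i$ which become zero.
This only deletes terms, so the hypothesis is preserved.
We begin with a dimension count familiar from the theory of sparse polynomial systems (cf.~\cite{HJS}).

\begin{cl}
$l=n-\dim X$.
\end{cl}
\begin{proof}[Proof of Claim]
Let $M$ be the total number of terms of $h_1, \dots, h_l$, and let $L \subseteq K(X)$ be the field generated over $\Q$ by their coefficients and by $x_1, \dots, x_n$.
Its transcendence degree is at least $M+\dim X$.
Since every $x_k$ is nonzero in $K(X)$, the relation $h_i=0$ expresses one coefficient of $h_i$ in terms of its other coefficients and the $x_k$.
So $L$ is generated by $M-l+n$ elements, whence $l \le n-\dim X$.
The reverse inequality is Krull's height theorem.
\end{proof}

Thus $X$ is a complete intersection and $J_X=\sO_X$.
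In view of Theorem \ref{known direction}, we assume that $(X; tV(\ba))$ is log canonical at $0$ and show that it is of dense sharply $F$-pure type there.
Note that $\dim X \ge 1$, since $\ba$ is a nonzero proper ideal.

For each $j>l$, adjoin a new variable $y_j$ and a new equation $y_j+h_j=0$.
This re-embeds $X$ as a complete intersection on which $\ba$ is generated by the $y_j$.
After changing notation, we therefore have
$$X=V(f_1, \dots, f_c) \subseteq \A^n_K, \qquad \ba=(x_1, \dots, x_s)\sO_X, \qquad f_i=\sum_{\alpha \in S_i} \gamma_{i\alpha}x^\alpha,$$
where $c=n-\dim X$, each $f_i$ has at most one coefficient equal to $1$, and the family $\gamma$ of all the remaining $\gamma_{i\alpha}$ is algebraically independent over $\Q$.

Let $e_1, \dots, e_n$ be the standard basis of $\R^n$.
We assert that $\mathbf{1}=(1, \dots, 1)$ lies in the closed convex set
$$P=\conv(S_1)+\dots+\conv(S_c)+t \conv(e_1, \dots, e_s)+\R^n_{\ge 0}.$$
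Otherwise some $w \in \R^n$ satisfies $\langle w, \mathbf{1} \rangle<\inf_{v \in P} \langle w, v \rangle$.
The infimum being finite, $w$ lies in $\R^n_{\ge 0}$, and then the infimum equals $\sum_i w(f_i)+t\min_{k \le s} w_k$.
This contradicts Proposition \ref{weight}.
Hence the system
\begin{equation}\label{LP}
\sigma_{i\alpha}, \lambda_k \ge 0, \qquad
\sum_{\alpha \in S_i} \sigma_{i\alpha}=1 \ \ (1 \le i \le c), \qquad
\sum_{i, \alpha} \sigma_{i\alpha}\alpha+\sum_{k=1}^s \lambda_k e_k \le \mathbf{1}
\end{equation}
has a solution with $\sum_k \lambda_k=t$.
The solutions of \eqref{LP} form a rational polytope.
Taking a vertex at which $\sum_k \lambda_k$ is maximal, we get a rational solution $(\sigma, \lambda)$ with $\sum_k \lambda_k \ge t$.

Let $\Sigma$ be the set of primes $p$ such that $(p-1)(\sigma, \lambda)$ is integral; it is infinite by Dirichlet's theorem.
Put $f=f_1 \cdots f_c$, and for $p \in \Sigma$ put
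$$\delta=\prod_{k=1}^s x_k^{(p-1)\lambda_k}, \qquad
\beta=(p-1)\Big(\sum_{i, \alpha} \sigma_{i\alpha}\alpha+\sum_{k=1}^s \lambda_k e_k\Big).$$
Then $\delta \in (x_1, \dots, x_s)^{\lceil t(p-1) \rceil}$ and $\beta \in \{0, \dots, p-1\}^n$.
Let $\theta_p \in \Z[\gamma]$ be the coefficient of $x^\beta$ in
$$\delta f^{p-1}=\delta \sum_{\tau} \prod_{i=1}^c \Big( \frac{(p-1)!}{\prod_{\alpha} \tau_{i\alpha}!} \prod_{\alpha \in S_i} (\gamma_{i\alpha}x^\alpha)^{\tau_{i\alpha}} \Big),$$
where $\tau=(\tau_{i\alpha})$ ranges over the nonnegative integer vectors with $\sum_\alpha \tau_{i\alpha}=p-1$ for all $i$.
The monomial in $\gamma$ attached to $\tau$ records, for each $i$, all but at most one of the $\tau_{i\alpha}$, and so determines $\tau$.
The multinomial coefficients are prime to $p$, and $\tau=(p-1)\sigma$ contributes to $x^\beta$.
Therefore $\theta_p \notin p\Z[\gamma]$.

The $f_i$ define a model of our pair over a suitable $B \supseteq \Z[\gamma]$.
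By Lemma \ref{dense}, it is enough to prove sharp $F$-purity for the closed points $\mu$ of residue characteristic $p \in \Sigma$ with $\theta_p \notin \mu$.
We use Fedder's construction \cite{Fe}.
For $R=\kappa(\mu)[x_1, \dots, x_n]$, the monomials with exponents in $\{0, \dots, p-1\}^n$ form a basis of the $R$-module $F_*R$.
Let $\Phi: F_*R \to R$ take the coordinate at the basis element $x^\beta$, and set $\psi(g)=\Phi(f_\mu^{p-1}g)$.
Since $f_{i,\mu}^p$ divides $f_\mu^{p-1}f_{i,\mu}$, the map $\psi$ sends the ideal $(f_{1,\mu}, \dots, f_{c,\mu})$ into itself.
It thus induces a linear map $F_*\sO_{X_\mu, 0} \to \sO_{X_\mu, 0}$.
The constant term of $\psi(\delta)$ is the $p$-th root of the image of $\theta_p$ in $\kappa(\mu)$, so $\psi(\delta)$ is a unit at $0$.
Hence $(X_\mu; tV(\ba_\mu))$ is sharply $F$-pure at $0$.
\end{proof}

We close with two remarks on the hypothesis. Neither is used above.

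\begin{rem}\label{general link}
Let $c$ be the codimension of $X$.
The proof in \cite{Ta2} uses independence in the following form: if $Y \supseteq X$ is a general complete intersection, cut out by general linear combinations $g_1, \dots, g_c$ of generators of $\I_X$, then the coefficients of $g_1, \dots, g_c, h_{l+1}, \dots, h_\nu$ together are algebraically independent.
Our proof also applies if this is taken as the hypothesis.
Indeed, the argument after the Claim is local at $0$, so we need only check that $Y=X$ near $0$.

This is clear if $X$ is a coordinate subspace.
Otherwise, no $g_i$ vanishes identically on the smallest coordinate subspace $\Lambda \supseteq X$.
The count in the Claim then gives $c \le \dim \Lambda-\dim X$, so $\Lambda=\A^n_K$.
Since the coefficients are independent, $Y$ is smooth away from $H=V(x_1 \cdots x_n)$ by Bertini's theorem.
Every component of $D^Y$ is therefore a component of $X \cap H$.
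But $X$ is normal, hence smooth at the finitely many generic points of $X \cap H$, and a general $Y$ coincides with $X$ at these points.
So $D^Y=0$, and $Y=X$ in a neighborhood of $X$.
\end{rem}

\begin{rem}\label{one at a time}
Independence within each equation separately puts no restriction on an ideal of a polynomial ring.
Let $\mathfrak{b}=(g_1, \dots, g_s) \subseteq \CC[x_1, \dots, x_n]$ be any nonzero ideal vanishing at $0$.
Set $h=\gamma_0y+\sum_\alpha \gamma_\alpha x^\alpha$, where $x^\alpha$ runs over the monomials occurring in some $g_j$, and where $\gamma_0$ and the $\gamma_\alpha$ are algebraically independent over the field generated by the coefficients of the $g_j$.
Each of $h, h+g_1, \dots, h+g_s$, taken alone, has algebraically independent coefficients.
The projection identifies $X=V(h) \subseteq \CC^{n+1}$ with $\CC^n$, and $\ba=(h+g_1, \dots, h+g_s)\sO_X$ with $\mathfrak{b}$.
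Under this reading, Theorem \ref{very general} would thus include the conjectural correspondence for all pairs $(\CC^n; tV(\mathfrak{b}))$, which to our knowledge is still open.
\end{rem}

\end{document}
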